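\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsfonts,mathtools}
\usepackage{thm-restate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\AC}{\mathcal{AC}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\rel}{rel}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Bl}{Bl}

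\title{The structure of relative knot concordance groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krushkal and Stees associated to a knot $R$ a relative concordance group $\cC_R$ with an algebraic quotient $\AC_R$, and proved that $\AC_R$ has infinite rank. We compute $\AC_R$ for every $R$, torsion included, and list all groups that occur. Besides a copy of Levine's group, they can have summands such as $(\Z/m)^\infty$ and $\Z[1/m]^\infty$. We also show that every integer level of the solvable filtration has infinite rank in $\cC_R$. In particular, the kernel of $\cC_R\to\AC_R$ always has infinite rank.
\end{abstract}

\maketitle

\section{Introduction}

The relative-slice problem of Freedman and Lin \cite{FL} asks whether a link bounds disjoint disks once certain $0$-framed $2$-handles have been added to the $4$-ball. Krushkal and Stees \cite{KS} recently studied its analogue for knots. A knot is \emph{slice relative to} a fixed knot $R$ if it bounds a locally flat disk after $0$-framed $2$-handles are attached to $B^4$ along finitely many copies of $R$ and $-R$, split from the knot and from each other. Dividing the topological concordance group $\cC$ by such knots gives a surjection $\rel_R:\cC\twoheadrightarrow\cC_R$. Likewise, Levine's algebraic concordance group \cite{Levine}
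\[\AC\cong\Z^\infty\oplus(\Z/2)^\infty\oplus(\Z/4)^\infty\]
has a quotient $\AC_R$, and there is a surjection $A_R:\cC_R\twoheadrightarrow\AC_R$. Throughout, $G^\infty$ denotes a countably infinite direct sum of copies of $G$.

The main theorem of \cite{KS} says that $\AC_R$ surjects onto $\Z^\infty$. That paper also finds elements of prescribed finite orders when $R$ is a sum of trefoils. Here we determine the whole group, starting from the description \cite[Proposition 4.1]{KS}
\begin{equation}\label{eq:KS}
\AC_R\cong\AC/\langle[R_{n,1}],[(-R)_{n,1}]\rangle_{n\in\Z}
\end{equation}
in terms of $(n,1)$-cables.

In Section~\ref{sec:cables}, we recall that $(n,1)$-cabling induces an endomorphism $\phi_n$ of $\AC$, as observed by Kawauchi \cite{Kawauchi}. Since $\phi_m\phi_n=\phi_{mn}$, the group $\AC$ is a module over the polynomial ring
\[\Lambda=\bigoplus_{n\geq1}\Z\phi_n=\Z[\phi_2,\phi_3,\phi_5,\dots].\]
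Our answer involves two invariants of this module structure.

The first is defined in Section~\ref{sec:signatures}. If $[R]$ has infinite order, then the jump function of its Levine--Tristram signature has a greatest divisor $f_R\in\Lambda$, which we call the \emph{content} of $R$ (Definition~\ref{def:content}). Write $f_R=dg$, where $d$ is a positive integer and $g$ is \emph{primitive}, meaning that its coefficients have no common factor. Then $[R]=dy+\tau$ for some $y\in\AC$ and some torsion class $\tau\in\AC$.

The second invariant, studied in Section~\ref{sec:torsion}, records how $\tau$ behaves under cabling. Call $\tau$ \emph{recurrent} if $\phi_m\tau=\phi_n\tau$ for some positive integers $m\neq n$, and define a set $\Omega(\tau)$ by the following table.
\[
\begin{array}{l|ccc}
 & \tau=0 & \text{order }2 & \text{order }4\\ \hline
\text{recurrent} & \{1\} & \{1,2\} & \{1,2,4\}\\
\text{not recurrent} & & \{2\} & \{2,4\}
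\end{array}
\]
In Section~\ref{sec:structure}, we prove our main theorem.

\begin{restatable*}{thm}{classification}\label{thm:main}
Let $R\subset S^3$ be a knot.
\begin{enumerate}
\item If $[R]$ has finite order in $\AC$, then $\AC_R\cong\Z^\infty\oplus(\Z/2)^\infty\oplus(\Z/4)^\infty$.
\item If $[R]$ has infinite order, write $f_R=dg$ with $d\geq1$ and $g$ primitive. Then $[R]=dy+\tau$ with $\tau$ of finite order, and for any such decomposition
\[\AC_R\cong\Z^\infty\oplus(\Z/2)^\infty\oplus(\Z/4)^\infty\oplus\Lambda/(g)\oplus\bigoplus_{e\in\Omega(\tau)}(\Z/ed)^\infty.\]
\item Every combination of an integer $d\geq1$, a primitive $g\in\Lambda$, and one of the five sets in the table is realized by some $R$.
\end{enumerate}
\end{restatable*}

\noindent Thus $\AC_R$ modulo torsion need not be free. For instance, the content $1-m\phi_2$ produces a summand $\Z[1/m]^\infty$.

In Section~\ref{sec:filtration}, we turn to the part of $\cC_R$ that $\AC_R$ does not see. Let $\cF_0\supset\cF_{0.5}\supset\cF_1\supset\cdots$ be the solvable filtration of $\cC$, introduced by Cochran, Orr and Teichner \cite{COT1}. Cochran, Harvey and Leidy \cite{CHL1} proved that each $\cF_n/\cF_{n.5}$ has infinite rank. This remains true relative to every knot.

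\begin{restatable*}{thm}{filtration}\label{thm:filtration}
For every knot $R$ and every integer $n\geq0$, the group $\rel_R(\cF_n)/\rel_R(\cF_{n.5})$ has infinite rank. In particular, the kernel of $A_R:\cC_R\to\AC_R$ has infinite rank.
\end{restatable*}

\noindent The use of iterated satellites, higher-order Blanchfield forms and localized derived series in the proof comes from \cite{CHL1,CHL2}. The additional difficulty is that a relative slice disk may use arbitrarily many copies of $R$, so their contribution to a $\rho$-invariant cannot be bounded. We introduce a noncommutative localization which forces this contribution to be a multiple of a single real number.

\section{Algebraic concordance and cables}\label{sec:cables}

Let $T$ denote the torsion subgroup of $\AC$.

\subsection{Witt groups}

Let $\cP$ be the set of irreducible $\lambda\in\Z[t^{\pm1}]$ with $\lambda(t^{-1})=\lambda(t)$ and $\lambda(1)=1$. For $\lambda\in\cP$, let $E_\lambda=\Q[t^{\pm1}]/(\lambda)$, let $z$ be the image of $t$, and let $F_\lambda$ be the fixed field of the involution $\bar z=z^{-1}$. Write $W_\lambda$ for the Witt group of hermitian forms over $E_\lambda$. The primary decomposition of the rational Blanchfield form gives an injection
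\[\AC\hookrightarrow\cW=\bigoplus_{\lambda\in\cP}W_\lambda,\qquad x\mapsto(x_\lambda);\]
see \cite{Levine,Milnor,Kearton}. Here the rank one form $\langle a\rangle$, $a\in F_\lambda^\times$, corresponds to the linking form $(u,v)\mapsto u\bar va/\lambda$ on $E_\lambda$. The rank of $[K]_\lambda$ is congruent mod $2$ to the multiplicity of $\lambda$ in $\Delta_K$, and $[K]_\lambda=0$ if that multiplicity is zero. Let $\rk:\cW\to\bigoplus_\lambda\Z/2$ record the ranks.

By Landherr's theorem \cite[Chapter 10]{Scharlau}, a class in $W_\lambda$ is determined by its rank mod $2$, its signed discriminant in $F_\lambda^\times/N(E_\lambda^\times)$, and its signatures. There is one signature for each real place of $F_\lambda$ which becomes complex in $E_\lambda$, that is, for each conjugate pair of roots of $\lambda$ on the unit circle. We use the following consequences.
\begin{itemize}
\item[(W1)] A class $w$ is torsion if and only if its signatures vanish, and then $4w=0$. If $\lambda$ has a root on the unit circle, torsion classes have even rank.
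\item[(W2)] A torsion class has order $4$ if and only if its rank is odd and $-1\notin N(E_\lambda^\times)$.
\item[(W3)] A torsion class $w$ of even rank is unchanged by scaling. It vanishes if and only if the quaternion algebra $q(w)=(E_\lambda/F_\lambda,\operatorname{disc}w)$ over $F_\lambda$ splits. This algebra splits at all infinite places, and its formation commutes with extension of scalars.
\end{itemize}

\subsection{Cabling}

For $n\neq0$, the Blanchfield form of $K_{n,1}$ is obtained from that of $K$ by the base change $t\mapsto t^n$ \cite{LM}. This base change defines an endomorphism $\phi_n$ of $\cW$ preserving $\AC$. The map $\phi_{-1}$ fixes every generator $\langle a\rangle$, and $K_{0,1}$ is the unknot. So \eqref{eq:KS} becomes
\[\AC_R\cong\AC/\Lambda[R].\]

From now on $n\geq1$. The polynomial $\lambda(t^n)$ is squarefree. If $\mu\in\cP$ divides it, then $t\mapsto t^n$ embeds $E_\lambda$ in $E_\mu$. The $\mu$-primary part of $\Q[t^{\pm1}]/(\lambda(t^n))$ is generated by $c=\lambda(t^n)/\mu(t)$, and the form $a(t^n)/\lambda(t^n)$ takes the value $c\,a(t^n)/\mu$ on this generator. Hence
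\begin{equation}\label{eq:cable}
(\phi_nx)_\mu=\langle c\rangle\cdot(x_\lambda\otimes_{E_\lambda}E_\mu)\qquad\text{for }x\in\cW.
\end{equation}
No other component of $x$ contributes, since $\mu$ and $n$ determine $\lambda$.

\subsection{A summand which always survives}

For $m\in\Z$, let $G_m$ be a twist knot with Alexander polynomial $\lambda_m=m(t-2+t^{-1})+1$. If $1-4m$ is not a square, then $\lambda_m\in\cP$, and $[G_m]$ is a rank one form over $\Q(\sqrt{1-4m})$.

\begin{prop}\label{prop:summand}
For every $R$, the group $\AC_R$ has a direct summand $\Z^\infty\oplus(\Z/2)^\infty\oplus(\Z/4)^\infty$.
\end{prop}

\begin{proof}
In each of the following infinite families, $[G_m]$ generates a direct summand of $W_{\lambda_m}$.
\begin{itemize}
\item If $m>0$, it has signature $\pm1$, and generates a summand $\Z$.
\item If $m=-k^2$ with $k\geq1$, there are no signatures and $-1=N(2k+\sqrt{1+4k^2})$. So $W_{\lambda_m}$ has exponent $2$, and $[G_m]$ generates a summand $\Z/2$.
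\item If $1-4m=3p$ for a prime $p\equiv3\pmod4$, $p>3$, there are no signatures. Also $-1$ is not a norm, because $3p$ is not a sum of two rational squares. So $[G_m]$ has order $4$ in a group of exponent $4$, and generates a summand $\Z/4$.
\end{itemize}
Discard the finitely many $m$ dividing the leading coefficient of $\Delta_R$. For the others, Gauss's lemma shows that $\lambda_m$ divides no $\Delta_R(t^n)$, so the projection $\AC\to W_{\lambda_m}$ kills $\Lambda[R]$. The resulting retraction of $\AC$ onto $\bigoplus_m\langle[G_m]\rangle$ therefore factors through $\AC_R$.
\end{proof}

\section{Signatures}\label{sec:signatures}

Let $\TT$ be the group of algebraic numbers of modulus one. Let $\cM$ be the group of finitely supported functions $u:\TT\to\Z$, with the $\Lambda$-module structure $(\phi_nu)(\omega)=u(\omega^n)$. Call $u$ \emph{odd} if $u(\bar\omega)=-u(\omega)$. Let $\cJ\subset\cM$ be the submodule of odd functions satisfying
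\[u(\omega)\equiv u(\omega')\pmod2\qquad\text{whenever $\omega,\omega'\in\TT$ are Galois conjugate.}\]

For a knot $K$, let $j_K(\omega)$ be half the jump of its Levine--Tristram signature at $\omega$. This defines a homomorphism $j:\AC\to\cM$ with kernel $T$ \cite{Levine,Matumoto}, which is $\Lambda$-linear by Litherland's formula $\sigma_{K_{n,1}}(\omega)=\sigma_K(\omega^n)$ \cite{Litherland}. Its image is known.

\begin{thm}[Livingston {\cite[Theorem 1]{Livingston}}]\label{thm:Livingston}
The image $L$ of $j$ consists of the functions in $\cJ$ which are supported on roots of Alexander polynomials of knots.
\end{thm}

The set of such roots is Galois invariant. Thus $\cJ=L\oplus L'$ as abelian groups, where the free abelian group $L'$ consists of the functions in $\cJ$ supported on the complement.

\begin{lem}\label{lem:free}
The $\Lambda$-module $\cM$ is free.
\end{lem}

\begin{proof}
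Anderson \cite{Anderson} proved that the free abelian group on $\Q/\Z$, with $\phi_n[a]=\sum_{nb=a}[b]$, is a free $\Lambda$-module. Let $\{b_i\}$ be a $\Lambda$-basis. The divisible group $\TT$ is isomorphic to $\Q/\Z\oplus H$ for a rational vector space $H$. So $\cM=\Z[\Q/\Z]\otimes\Z[H]$, with $\phi_n(b\otimes[h])=\phi_nb\otimes[h/n]$. Division by $n$ permutes $H$, so the elements $\phi_n(b_i\otimes[h])$ form a $\Z$-basis of $\cM$.
\end{proof}

\begin{lem}\label{lem:parity}
Let $u\in\cM$ be odd and let $h\in\Lambda\smallsetminus2\Lambda$. If $hu\in\cJ$, then $u\in\cJ$.
\end{lem}

\begin{proof}
Let $S(u)$ be the set of $\omega\in\TT$ such that $u$ mod $2$ is not constant on the Galois conjugates of $\omega$ in $\TT$. It is finite and does not contain $1$. The $n$-th power map sends the conjugates of $\omega$ in $\TT$ onto the conjugates of $\omega^n$ in $\TT$. So $\omega\in S(\phi_nu)$ if and only if $\omega^n\in S(u)$.

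Suppose $S(u)\neq\emptyset$. Let $\theta>0$ be least with $e^{i\theta}\in S(u)$, and let $N$ be largest such that $\phi_N$ has odd coefficient in $h$. Then $e^{i\theta/N}$ lies in $S(\phi_Nu)$ but in no $S(\phi_nu)$ with $n<N$. It therefore lies in $S(hu)$, and $hu\notin\cJ$.
\end{proof}

\begin{prop}\label{prop:content}
Every nonzero $u\in\cJ$ factors as $u=fv$, where $f\in\Lambda$, $v\in\cJ$, and $\cJ/\Lambda v$ embeds in a free $\Lambda$-module. For any such factorization, and any other expression $u=f'v'$ with $f'\in\Lambda$ and $v'\in\cJ$, the element $f'$ divides $f$. In particular, $f$ is unique up to sign.
\end{prop}

\begin{proof}
The ring $\Lambda$ is a unique factorization domain. Fix a basis of $\cM$ and write $u=f_0v_0$, where the coordinates of $v_0\in\cM$ have no common factor. Since $\cM$ is torsion-free and complex conjugation of the variable commutes with $\Lambda$, the function $v_0$ is odd. Choose a coordinate $\kappa:\cM\to\Lambda$ with $\kappa(v_0)\neq0$. The map $w\mapsto\kappa(v_0)w-\kappa(w)v_0$ has kernel $\Lambda v_0$, so it embeds $\cM/\Lambda v_0$ in $\cM$.

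Put $v=v_0$ if $v_0\in\cJ$, and $v=2v_0$ otherwise. By Lemma~\ref{lem:parity}, $\cJ\cap\Lambda v_0=\Lambda v$. Hence $u\in\Lambda v$, and $\cJ/\Lambda v$ embeds in $\cM/\Lambda v_0$. Finally, if $u=f'v'$, then $v'$ is a torsion element of the torsion-free module $\cJ/\Lambda v$. So $v'\in\Lambda v$, and $f'$ divides $f$.
\end{proof}

\begin{defn}\label{def:content}
If $[R]$ has infinite order, the \emph{content} $f_R$ is the factor $f$ given by Proposition~\ref{prop:content} for $u=j_R$.
\end{defn}

\section{Cables of torsion classes}\label{sec:torsion}

Let $\hgt$ be the absolute logarithmic Weil height of an algebraic number. It is Galois invariant and nonnegative, satisfies $\hgt(z^n)=n\hgt(z)$, and vanishes at $z\neq0$ exactly when $z$ is a root of unity. Grade $\cW$ by placing $W_\lambda$ in degree $\hgt(z)$, where $z$ is a root of $\lambda$. Then $\phi_n$ divides degrees by $n$. In particular, $\cW$ is the direct sum of two submodules: the cyclotomic part in degree zero, and the part $\cW^+$ of positive degree. Write $x^+$ for the component of $x$ in $\cW^+$.

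\begin{lem}\label{lem:infinite}
If $0\neq\tau\in T$, then $\Lambda\tau$ is infinite. If $\rk(\tau)\neq0$, then $\rk(\Lambda\tau)$ is infinite.
\end{lem}

\begin{proof}
Suppose $\tau_\lambda\neq0$, and let $n$ be odd. The fields defined by the irreducible factors of $\lambda(t^n)$ have degrees over $E_\lambda$ adding up to $n$, and the nonsymmetric factors come in pairs of equal degree. So some factor $\mu_n\in\cP$ has odd degree $[E_{\mu_n}:E_\lambda]=[F_{\mu_n}:F_\lambda]$. Extension of scalars preserves rank, and an extension of odd degree does not split a nonsplit quaternion algebra. By \eqref{eq:cable} and (W3), $(\phi_n\tau)_{\mu_n}$ is nonzero and has the same rank mod $2$ as $\tau_\lambda$.

Each element of $\cW$ has finite support, so it suffices to see that infinitely many $\mu_n$ are distinct. If $\lambda$ is not cyclotomic, their heights are distinct. If $\lambda$ is the cyclotomic polynomial $\Phi_m$ up to a unit, then $m$ has an odd prime factor $p$, since $\lambda(1)=1$. In this case $\mu_{p^k}$ is $\Phi_{mp^k}$ up to a unit.
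\end{proof}

The first assertion of the next lemma also follows from known criteria for order four; compare \cite{Levine,LivingstonOrder}.

\begin{lem}\label{lem:four}
If $\tau\in T$, then $2\phi_2\tau=0$. If $\tau$ has order $4$, then $\rk(\phi_2\tau)\neq0$.
\end{lem}

\begin{proof}
Suppose that $(\phi_2\tau)_\mu$ has odd rank. By (W1), the extension $E_\mu/F_\mu$ is unramified at the infinite places. Since $\mu$ divides some $\lambda(t^2)$, both $\mu(1)$ and $\mu(-1)$ are $\pm1$. So if $u\in E_\mu$ is the image of $t$, then $s=1/(1-u)$ and $1/(1+u)$ are algebraic integers. The integer $s-\bar s=(1+u)/(1-u)$ has integral inverse $2/(1+u)-1$. Hence $E_\mu/F_\mu$ is also unramified at the finite places. It follows that $-1$ is a norm locally everywhere, and so globally by Hasse's norm theorem. Now (W2) gives $2\phi_2\tau=0$.

Next suppose that $\tau_\lambda$ has order $4$, so that it has odd rank and $-1\notin N(E_\lambda^\times)$. By \eqref{eq:cable}, it suffices to find a factor of $\lambda(t^2)$ in $\cP$. If $z$ is not a square in $E_\lambda$, then $\lambda(t^2)$ is itself irreducible. If $z=u^2$ with $u\in E_\lambda$, then $(u\bar u)^2=1$, and hence $u\bar u=1$. So $u^{-1}$ is Galois conjugate to $u$, and the minimal polynomial of $u$ gives the required factor.
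\end{proof}

Condition (3) below says that $\tau^+$ dies in the direct limit under cabling. This is the limit that Cha \cite{Cha} used to study rational concordance.

\begin{prop}\label{prop:recurrent}
For $\tau\in T$, the following are equivalent.
\begin{enumerate}
\item The class $\tau$ is recurrent.
\item There is $h\in\Lambda\smallsetminus2\Lambda$ with $h\tau=0$.
\item There is $n\geq1$ with $\phi_n\tau^+=0$.
\end{enumerate}
\end{prop}

\begin{proof}
That (1) implies (2) is clear.

Assume (2). Let $\overline\cW$ be the quotient of $\cW^+$ by the graded submodule of elements killed by some $\phi_n$. Every $\phi_n$ is injective on $\overline\cW$. If (3) fails, then the image of $\tau^+$ or of $2\tau^+$ is an element $w\in\overline\cW$ of order $2$ with $hw=0$. Let $w_\delta$ be its nonzero component of least degree $\delta>0$, and let $N$ be largest such that $\phi_N$ has odd coefficient in $h$. The component of $hw$ in degree $\delta/N$ is $\phi_Nw_\delta\neq0$, a contradiction.

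Assume (3), so that $\phi_n\tau$ has only cyclotomic components. To prove (1), it suffices to show that $\{\phi_2^kw\}_{k\geq0}$ is finite for each torsion class $w$ over a cyclotomic field $\Q(\zeta_m)$. By (W1), $w$ has even rank. The components of $\phi_2^kw$ lie over the fields $\Q(\zeta_{2^im})$, $i\geq0$. By \eqref{eq:cable} and (W3), each nonzero component is the image of $w$ under an embedding $\Q(\zeta_m)\to\Q(\zeta_{2^im})$.

The real subfield $F_i$ of $\Q(\zeta_{2^im})$ is Galois over $F_0$, of degree a power of $2$. Its local degrees above any fixed rational prime tend to infinity with $i$, because a finite extension of $\Q_p$ contains only finitely many roots of unity. These degrees are therefore eventually even. As $q(w)$ ramifies at only finitely many places, all finite, there is an $i_0$ such that every embedding $F_0\to F_i$ with $i\geq i_0$ splits $q(w)$. So the components with $i\geq i_0$ vanish, and only finitely many embeddings remain.
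\end{proof}

\begin{prop}\label{prop:five}
Each of the five sets $\Omega(\tau)$ occurs for some $\tau\in T$.
\end{prop}

\begin{proof}
The unknot gives $\{1\}$. The figure-eight knot $G_{-1}$ has order $2$. It is killed by $\phi_2$, because $\lambda_{-1}(t^2)$ is $(t^2-t-1)(t^2+t-1)$ up to a unit and has no factor in $\cP$. This gives $\{1,2\}$.

The classes $[G_{-3}]$ and $[G_{-5}]$ are rank one forms over $\Q(\sqrt{13})$ and $\Q(\sqrt{21})$. Since $-1$ is a norm from the first field and not from the second, their orders are $2$ and $4$. For $m=-3,-5$, a root $z$ of $\lambda_m$ has valuation $\pm1$ at a prime above the unramified prime $|m|$, because $z+z^{-1}=(2m-1)/m$. So $t^n-z$ is irreducible over $\Q(z)$, and $\lambda_m(t^n)\in\cP$ for every $n$; compare \cite{BD}. Thus the vectors $\rk(\phi_n[G_m])$ are pairwise distinct. This gives $\{2\}$ and $\{2,4\}$.

Finally, choose a knot $K$ with
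\[\Delta_K=1-32x+256x^2+64x^3,\qquad x=t-2+t^{-1}.\]
Such a knot exists because this polynomial is symmetric and equals $1$ at $t=1$. Put $s=t-t^{-1}$, so that $t^4-2+t^{-4}=s^2(s^2+4)$. Expanding gives
\[\Delta_K(t^4)=b(t)b(t^{-1}),\qquad b=8s^6+48s^4+4s^3+64s^2+16s+1.\]
In the variable $X=4x$, the cubic is $X^3+16X^2-8X+1$, which is irreducible. So $\Delta_K$ and $\Delta_K(t^4)$ are squarefree, and the factorization shows that $\Delta_K(t^4)$ has no factor in $\cP$. Hence $\phi_4[K]=0$. It follows that $j_K=0$, so $[K]$ is a recurrent torsion class. A symmetrized Seifert matrix of $K$ has determinant $\pm\Delta_K(-1)=\pm3\cdot43$. Its second residue at $3$ therefore has odd rank and generates $W(\F_3)\cong\Z/4$. So $[K]$ has order $4$, which gives $\{1,2,4\}$.
\end{proof}

\section{The algebraic relative concordance group}\label{sec:structure}

We now assemble these results.

\classification

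We use three facts about abelian groups. A group of bounded exponent is a direct sum of cyclic groups. If the torsion subgroup of a group has bounded exponent, it is a direct summand; for both facts see \cite{Fuchs}. Lastly, the stacked basis theorem \cite{CG} says that if $F$ is free abelian and $F/I$ is a direct sum of cyclic groups, then $I=\bigoplus\Z e_ib_i$ for some basis $\{b_i\}$ of $F$ and integers $e_i\geq0$.

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Put $x=[R]$. If $x\in T$, then $\AC_R\cong L\oplus T/\Lambda x$. The second summand is countable and killed by $4$, so (1) follows from Proposition~\ref{prop:summand}.

For (2), write $j_R=dgv$ as in Proposition~\ref{prop:content}. The function $gv\in\cJ$ has the same support as $j_R$, so by Theorem~\ref{thm:Livingston} it lies in $L$. Hence a decomposition $x=dy+\tau$ exists, and $j_y=gv$ for each one. As $\cM$ is torsion-free over $\Lambda$, the module $\Lambda y$ is free of rank one and meets $T$ trivially. Define
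\[Q=(\Lambda y\oplus T)/\Lambda x\subset\AC_R.\]
This group is killed by $4d$.

\emph{The torsion-free part.} We have $\AC_R/Q=L/\Lambda gv$. Since $\cJ/\Lambda v$ is free abelian, there are isomorphisms of abelian groups
\[(L/\Lambda gv)\oplus L'\cong\cJ/\Lambda gv\cong\Lambda/(g)\oplus\cJ/\Lambda v.\]
The group $\Lambda/(g)$ is torsion-free by Gauss's lemma. So $Q$ is the torsion subgroup of $\AC_R$, and is a direct summand. By Proposition~\ref{prop:summand}, $\AC_R/Q$ has a summand $\Z^\infty$, so adding a countable free group does not change its isomorphism type. Therefore
\[\AC_R\cong\Z^\infty\oplus\Lambda/(g)\oplus Q.\]

\emph{The torsion subgroup.} Let $C$ be the image of $\Lambda y$ in $Q$. Both $Q$ and $C$ are countable direct sums of cyclic groups of prime power order, and $4Q=4C$. So every such cyclic group other than $\Z/2$ and $\Z/4$ occurs equally often in $Q$ and in $C$. By Proposition~\ref{prop:summand},
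\[Q\cong(\Z/2)^\infty\oplus(\Z/4)^\infty\oplus C.\]
Let $I\supset4\Lambda$ be the annihilator of $\tau$. The element $hx=dhy+h\tau$ lies in $\Lambda y$ exactly when $h\in I$, so $C\cong\Lambda/dI$. Choose a stacked basis for $I\subset\Lambda$. Each $e_i$ is $1$, $2$ or $4$. If $N_e$ is the number of $i$ with $e_i=e$, then
\[C\cong\bigoplus_{e\in\{1,2,4\}}(\Z/ed)^{N_e},\qquad \Lambda\tau\cong(\Z/2)^{N_2}\oplus(\Z/4)^{N_4}.\]

\emph{The multiplicities.} It remains to show that $N_e$ is infinite for $e\in\Omega(\tau)$ and zero otherwise.

The number $N_4$ is the $\F_2$-dimension of $\Lambda(2\tau)$. It is zero if $2\tau=0$, and infinite otherwise by Lemma~\ref{lem:infinite}.

The number $N_2$ is the dimension of $\{w\in\Lambda\tau:2w=0\}/2\Lambda\tau$. It is zero if $\tau=0$, and infinite if $\tau$ has order $2$, again by Lemma~\ref{lem:infinite}. If $\tau$ has order $4$, then Lemmas~\ref{lem:four} and~\ref{lem:infinite} show that $\Lambda\phi_2\tau$ is killed by $2$ and has infinite image under $\rk$. Since $\rk$ vanishes on $2\Lambda\tau$, the number $N_2$ is infinite here too.

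The number $N_1$ is the dimension of the image of $I$ in $\Lambda/2\Lambda$. This image is an ideal in an infinite-dimensional domain, so it is zero or infinite-dimensional. By Proposition~\ref{prop:recurrent}, it is nonzero exactly when $\tau$ is recurrent. This proves (2).

\emph{Realization.} We first check that $G_2$ has content $\pm1$. Its jump function is supported at two conjugate points of positive height, with values $\pm1$. Suppose $j_{G_2}=fv$, and grade $\cM$ by height. Let $\delta\leq\delta'$ be the least and greatest positive degrees occurring in $v$, and let $n\leq n'$ be the least and greatest indices occurring in $f$. Then $fv$ is nonzero in degrees $\delta/n'$ and $\delta'/n$. These must agree, so $f=c\phi_n$ for an integer $c$. The support of $\phi_nv$ has at least $2n$ points, so $n=1$ and $c=\pm1$.

Given $d$, $g$ and one of the five sets, choose $\tau$ by Proposition~\ref{prop:five}, and let $R$ represent $dg[G_2]+\tau$. By Proposition~\ref{prop:content}, $f_R=\pm dg$. This proves (3).
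\end{proof}

\subsection{Examples}

\begin{exmp}
Let $m\geq2$, and let $R$ be the connected sum of $G_2$ and $m$ copies of $-((G_2)_{2,1})$. Then $f_R=\pm(1-m\phi_2)$, and we may take $\tau=0$. Since $\Lambda/(1-m\phi_2)=\Z[1/m][\phi_3,\phi_5,\dots]$,
\[\AC_R\cong\AC\oplus\Z[1/m]^\infty.\]
The class of $G_2$ in $\AC_R$ has infinite order and is divisible by every power of $m$.
\end{exmp}

\begin{exmp}
Let $R$ be the sum of $m$ right-handed trefoils, as in \cite[Example 6.2]{KS}. Factor the jump function of the trefoil as $gv$ by Proposition~\ref{prop:content}, and let $c\phi_N$ be the term of $g$ with largest index. Going counterclockwise from $1$, the first nonzero value of $gv$ is $c$ times that of $v$, so $c=\pm1$. Division by $g$ then shows that $\Lambda/(g)$ is free abelian on the $\phi_n$ with $N\nmid n$. Here $d=m$, and we may take $\tau=0$. Thus
\[\AC_R\cong\AC\oplus(\Z/m)^\infty.\]
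\end{exmp}

\section{Relative concordance and the solvable filtration}\label{sec:filtration}

This section is devoted to our second theorem.

\filtration

\subsection{Von Neumann signatures}

Write $M_K$ for $0$-surgery on $K$. A group is \emph{PTFA} if it has a finite normal series with torsion-free abelian quotients. For such a group $\Gamma$, the ring $\Z\Gamma$ is an Ore domain; let $\cK(\Gamma)$ be its skew field of fractions. We need the following results from \cite[Sections 2, 4, 5 and 8]{COT1}; see also \cite[Section 2]{COT2}.
\begin{itemize}
\item[(C1)] If $X$ is a compact connected manifold with $b_1(X)=1$ and $\pi_1(X)\to\Gamma$ is nontrivial, then $H_i(X;\cK(\Gamma))=0$ for $i=0,1$. If $X$ is a closed oriented $3$-manifold, it is then $\cK(\Gamma)$-acyclic by duality.
\item[(C2)] The real number $\rho(M_K,\psi)$, for $\psi:\pi_1(M_K)\to\Gamma$, depends only on the kernel of $\psi$ and changes sign with the orientation. It is zero for trivial $\psi$. If the image is infinite cyclic, it equals the average $\rho_0(K)$ of the Levine--Tristram signature.
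\item[(C3)] For a compact oriented $4$-manifold over $\Gamma$, the sum of the $\rho$-invariants of the boundary components is the $L^2$-signature minus the ordinary signature. It vanishes if the intersection forms over $\cK(\Gamma)$ and $\Q$ both vanish.
\item[(C4)] If $K\in\cF_{n.5}$, then $M_K$ bounds an \emph{$(n.5)$-solution} $U$. The inclusion induces an isomorphism on $H_1$, and $\chi(U)=2r$ for some $r\geq0$. Let $\psi:\pi_1(U)\to\Gamma$. If the derived subgroup $\Gamma^{(n)}$ is trivial, there are $2r$ classes in $H_2(U;\Z\Gamma)$ with intersection matrix $\left(\begin{smallmatrix}0&I\\ I&*\end{smallmatrix}\right)$. If $\Gamma^{(n+1)}$ is trivial, then $\rho(M_K,\psi)=0$.
\end{itemize}

Call a compact connected oriented $4$-manifold $V$ \emph{admissible} if $V$ and each component of $\partial V$ have first Betti number $1$, and $H_1(\partial V;\Q)\to H_1(V;\Q)$ is onto.

\begin{lem}\label{lem:rank}
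Let $V$ be admissible, and let $\psi:\pi_1(V)\to\Gamma$ with $\Gamma$ PTFA. Then the intersection form of $V$ over $\cK(\Gamma)$ has rank $\chi(V)$.
\end{lem}

\begin{proof}
All homology groups and Betti numbers in this proof have coefficients in $\cK(\Gamma)$. If $\psi$ is trivial, let $c$ be one less than the number of boundary components. Otherwise, let $c$ be the number of boundary components on which $\psi$ is trivial. In either case, using (C1), we have $b_0(V)=b_1(V)$, and both $H_1(V,\partial V)$ and the kernel of $H_1(\partial V)\to H_1(V)$ have dimension $c$. By duality, $b_3(V)=c$, and $H_2(V)\to H_2(V,\partial V)$ has rank $b_2(V)-c=\chi(V)$.
\end{proof}

\begin{lem}\label{lem:bordism}
If $K$ is slice relative to $R$, there is an admissible $W$ with $\chi(W)=0$ whose boundary consists of $M_K$ and copies of $\pm M_R$ and $S^1\times S^2$. Moreover, $H_1(M_K)\to H_1(W)$ is an isomorphism.
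\end{lem}

\begin{proof}
By \cite[Section 2]{KS}, there is a connected planar surface in $B^4$ bounded by the split union of $K$ and several families of $0$-framed parallel copies of $\pm R$, with some orientations. Let $N$ be the total number of these copies. Attach $0$-framed $2$-handles to $B^4$ along all $N+1$ components. The result $X$ has zero intersection form and $\chi(X)=N+2$. The planar surface and the cores form a locally flat sphere, which has a trivial normal bundle \cite[Section 9.3]{FQ}.

Surgery on this sphere gives a manifold with Euler characteristic $N$. Since the sphere pairs trivially with $H_2(X)$, the first homology of this manifold is infinite cyclic, generated by a meridian of the sphere. A meridian of $K$ is such a curve. Sliding the members of each parallel family over one of them shows that $\partial X$ is the connected sum of $M_K$ and $N$ manifolds, each $\pm M_R$ or $S^1\times S^2$. Attach $N$ three-handles along the connected sum spheres to obtain $W$.
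\end{proof}

The next lemma is a version of \cite[Theorem 6.3]{CHL1}. We include the proof to make clear that it needs no flatness assumption on the coefficient ring. Write $\Bl_P$ for the rational Blanchfield form of a knot $P$.

\begin{lem}\label{lem:linking}
Let $V$ be admissible, with a homomorphism $\pi_1(V)\to\Gamma$ to a PTFA group. Suppose that some $\chi(V)$ classes in $H_2(V;\Z\Gamma)$ have an intersection matrix invertible over $\Z\Gamma$. Let $\Q\Gamma\subset\cS\subset\cK(\Gamma)$ be a ring preserved by the involution. Let $M=\pm M_P$ be a boundary component whose group has cyclic image in $\Gamma$, with the meridian mapping to $\gamma\neq1$. If a null-homologous curve $\eta\subset M$ vanishes in $H_1(V;\cS)$, then the substitution $t=\gamma$ sends $\Bl_P(\eta,\eta)$ into $\cS$.
\end{lem}

\begin{proof}
Put $\cK=\cK(\Gamma)$. Choose $\alpha\in H_2(V,M;\cS)$ with boundary $\eta$. After subtracting an $\cS$-linear combination of the given classes, we may assume that $\alpha$ is orthogonal to all of them. Since $M$ is $\cK$-acyclic, the image of $\alpha$ over $\cK$ lifts to $H_2(V;\cK)$. By Lemma~\ref{lem:rank}, this lift lies in the radical of the intersection form. So $\alpha$ vanishes in $H_2(V,\partial V;\cK)$.

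The Poincar\'e dual of $\alpha$ in $H^2(V;\cS)$ is therefore the Bockstein $\beta\xi$ of some $\xi\in H^1(V;\cK/\cS)$. On $M$ the Bockstein is an isomorphism, and $\xi|_M=\pm\beta^{-1}\mathrm{PD}(\eta)$. Since $\eta$ vanishes in $H_1(V;\cS)$, we obtain $\langle\beta^{-1}\mathrm{PD}(\eta),\eta\rangle=0$ in $\cK/\cS$. The same expression over $\Q[t^{\pm1}]\subset\Q(t)$ defines $\Bl_P(\eta,\eta)$, and it is natural under the change of coefficients $t\mapsto\gamma$.
\end{proof}

\subsection{Localization at a prime}

Fix a prime $\ell$ and a PTFA group $\Gamma$. Call a nonzero element of $\Z\Gamma$ \emph{regular} if none of its nonzero coefficients is divisible by $\ell$. Let $\cO_\ell(\Gamma)\subset\cK(\Gamma)$ be the subring generated by $\Z\Gamma$ and the inverses of all regular elements. Put
\[\cS_\ell(\Gamma)=\cO_\ell(\Gamma)[1/\ell],\qquad p_\ell(t)=\ell-(\ell-1)t.\]
The ring $\cS_\ell(\Gamma)$ contains $\Q\Gamma$ and is preserved by the involution. For large $\ell$ it kills any one prescribed higher-order Alexander module, but it never inverts $p_\ell$.

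\begin{lem}\label{lem:large}
Let $\pi_1(M_K)\to B$ be a surjection onto a nontrivial PTFA group. For all but finitely many $\ell$, we have $H_1(M_K;\cS_\ell(\Gamma))=0$ for every PTFA group $\Gamma$ containing $B$.
\end{lem}

We call such primes \emph{large} for the quotient $B$.

\begin{proof}
By (C1), the finite cellular complex $C_*(M_K;\cK(B))$ has a chain contraction. Its matrices have finitely many entries, each of the form $us^{-1}$ with $u,s\in\Z B$. For all but finitely many $\ell$, all these denominators are regular. The contraction is then defined over $\cO_\ell(B)\subset\cS_\ell(\Gamma)$.
\end{proof}

\begin{lem}\label{lem:nonunit}
If $1\neq\gamma\in\Gamma$, then $p_\ell(\gamma)^{-1}\notin\cS_\ell(\Gamma)$.
\end{lem}

\begin{proof}
Let $N\lhd\Gamma$ have torsion-free abelian quotient, and choose an invariant total order on $\Gamma/N$ and a transversal containing $1$. The formal sums of transversal elements with coefficients in $\cK(N)$ and well-ordered support form the Malcev--Neumann division ring \cite{Neumann}. It contains $\Z\Gamma$, and hence $\cK(\Gamma)$.

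Since $\cO_\ell(N)$ contains $N$ and is invariant under conjugation by $\Gamma$, the sums with coefficients in $\cO_\ell(N)$ form a subring. The lowest coefficient of a regular element of $\Z\Gamma$ is a regular element of $\Z N$, hence a unit of $\cO_\ell(N)$. So the geometric series inverts each regular element within this subring. We conclude:
\begin{equation}\label{eq:coeff}
\text{every element of $\cO_\ell(\Gamma)$ has all its coefficients in $\cO_\ell(N)$.}
\end{equation}
In particular, $\cO_\ell(\Gamma)\cap\cK(N)=\cO_\ell(N)$. Iterating along a PTFA series gives the same equality for every term $N$ of the series. For the last term it reads $\cO_\ell(\Gamma)\cap\Q=\Z_{(\ell)}$.

Suppose that $\ell^kp_\ell(\gamma)^{-1}\in\cO_\ell(\Gamma)$ for some $k\geq0$. By these equalities, we may replace $\Gamma$ by the last term of the series containing $\gamma$. Let $N$ be the next term. Choose the order so that $\gamma$ is positive, and the transversal to contain the powers of $\gamma$. Then
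\[\ell^kp_\ell(\gamma)^{-1}=\sum_{i\geq0}(\ell-1)^i\ell^{k-i-1}\gamma^i.\]
The coefficient of $\gamma^k$ is not in $\Z_{(\ell)}=\cO_\ell(N)\cap\Q$. This contradicts \eqref{eq:coeff}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:filtration}}

\begin{proof}
\emph{The knots.} We choose primes $\ell_k$, slice knots $P_k$ and curves $\eta_k$ successively for $1\leq k\leq n$.

Given $\ell_k$, let $P_k$ be a slice knot with Alexander polynomial $p_{\ell_k}(t)p_{\ell_k}(t^{-1})$; one exists by \cite{Terasaka}. Its rational Alexander module is cyclic and has four submodules. The preimage of each submodule in the commutator subgroup of $\pi_1(M_{P_k})$ is normal, with nontrivial PTFA quotient. Call these the four \emph{metabelian quotients} for $P_k$. The abelianization is one of them. Choose a curve $\eta_k$ having linking number zero with $P_k$ and generating the module. After changing crossings of $\eta_k$ with itself, we may assume it is unknotted in $S^3$.

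We require $\ell_k$ to be large for the abelianizations of $\pi_1(M_R)$ and $\pi_1(S^1\times S^2)$, and for the metabelian quotients for $P_1,\dots,P_{k-1}$. This is possible by Lemma~\ref{lem:large}.

Let $\Sigma\subset\R$ be the rational span of $\rho_0(R)$ and the $\rho$-invariants of the $4n$ metabelian quotients. By \cite[Proposition 2.6]{COT2}, there are infinitely many knots $J_i$ of Arf invariant zero such that the numbers $\rho_0(J_i)$ are linearly independent over $\Q$. After discarding finitely many, we may assume that these numbers are independent modulo $\Sigma$. Write $P_k(J)$ for the satellite formed by tying $J$ into the strands passing through $\eta_k$, and put
\[K_i=P_1(P_2(\cdots P_n(J_i)\cdots)).\]
For $n=0$ this means $K_i=J_i\in\cF_0$. For $n\geq1$, the knot $K_i$ is obtained by tying $J_i$ into the slice knot $P_1(\cdots P_{n-1}(P_n)\cdots)$ along $\eta_n$. This curve lies in the $n$-th derived subgroup, since each pattern has winding number zero. So $K_i\in\cF_n$ by \cite[Proposition 3.1]{COT2}.

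We claim that the $K_i$ are linearly independent in $\rel_R(\cF_n)/\rel_R(\cF_{n.5})$. Suppose instead that $K=(\#_ic_iK_i)\#K'$ is slice relative to $R$, where $K'\in\cF_{n.5}$ and the integers $c_i$ are not all zero.

\emph{The $4$-manifold.} For a satellite $P(J)$ formed along a curve $\eta$, there is a standard cobordism from $M_{P(J)}$ to $M_P\sqcup M_J$ \cite{COT2,CHL1}. It is made from $M_P\times[0,1]$ and $M_J\times[0,1]$ by identifying a neighborhood of $\eta$ in $M_P\times\{1\}$ with the surgery solid torus in $M_J\times\{1\}$. It is admissible, has Euler characteristic zero, and receives an isomorphism on $H_1$ from $M_{P(J)}$. In it, the meridians of $P(J)$ and $P$ are homotopic, and $\eta$ is homotopic to a meridian of $J$. Connected sum is the case where $\eta$ is a meridian of $P$.

Start with the manifold $W$ given by Lemma~\ref{lem:bordism} for $K$. Attach standard cobordisms to separate the connected summands of $K$. Cap off $M_{K'}$ with an $(n.5)$-solution $U$. For each summand $\pm K_i$, attach $n$ further standard cobordisms, with the corresponding orientation, to undo the satellite operations.

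The resulting manifold $V$ is admissible, with $\chi(V)=\chi(U)$. The group $H_1(V)\cong\Z$ is generated by the meridian of any summand. The boundary consists of copies of $\pm M_R$ and $S^1\times S^2$, together with
\[\pm(M_{P_1}\sqcup\dots\sqcup M_{P_n}\sqcup M_{J_i})\]
for each summand $\pm K_i$.

\emph{The coefficient systems.} Put $G=G_{(0)}=\pi_1(V)$ and $G_{(1)}=[G,G]$. For $1\leq k\leq n$, define inductively
\[\Gamma_k=G/G_{(k)},\qquad\cS_k=\cS_{\ell_k}(\Gamma_k),\qquad G_{(k+1)}=\ker\big(G_{(k)}\to H_1(V;\Z\Gamma_k)\to H_1(V;\cS_k)\big).\]
The last map is $\Z\Gamma_k$-linear, and its target is a rational vector space. So $G_{(k+1)}$ is normal in $G$, and $G_{(k)}/G_{(k+1)}$ is torsion-free abelian. Put $\Gamma_{n+1}=G/G_{(n+1)}$. Each $\Gamma_k$ is PTFA, with $\Gamma_k^{(k)}=1$.

Apply Lemma~\ref{lem:rank} and (C3) to $W$ and the standard cobordisms, and (C4) to $U$. The contributions of the interior $3$-manifolds cancel, leaving
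\begin{equation}\label{eq:rho}
\sum_{Y\subset\partial V}\rho\big(Y,\pi_1(Y)\to\Gamma_{n+1}\big)=0,
\end{equation}
where $Y$ runs over the boundary components. To evaluate the terms we use the following observation.
\begin{itemize}
\item[$(*)$] If the image of $\pi_1(Y)$ in $\Gamma_k$ is a nontrivial quotient for which $\ell_k$ is large, then the maps from $\pi_1(Y)$ to $\Gamma_k$ and $\Gamma_{k+1}$ have the same kernel.
\end{itemize}
Indeed, the first kernel maps to $H_1(V;\cS_k)$ through $H_1(Y;\cS_k)=0$.

\emph{The copies of $R$.} Let $Y$ be $\pm M_R$ or $S^1\times S^2$. If $\pi_1(Y)$ has nontrivial image in some $\Gamma_k$, take the least such $k$. The image lies in $G_{(k-1)}/G_{(k)}$, so it is infinite cyclic. By $(*)$, the image in $\Gamma_{n+1}$ is infinite cyclic as well. Thus $Y$ contributes $0$ or $\pm\rho_0(R)$ to \eqref{eq:rho}.

\emph{The copies of $J_i$.} Fix a summand $\pm K_i$. Let $m_k$ be the meridian of $P_k$ in its boundary component, and let $m_{n+1}$ be that of $J_i$. We claim that
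\[m_k\in G_{(k-1)}\smallsetminus G_{(k)}\qquad\text{for }1\leq k\leq n+1.\]
This holds for $k=1$, since $m_1$ generates $H_1(V)$. Suppose it holds for some $k\leq n$. The group $\pi_1(M_{P_k})$ is normally generated by $m_k$, so it maps into $G_{(k-1)}$. Its image in $\Gamma_k$ is therefore infinite cyclic, generated by the image $\gamma$ of $m_k$, and $\eta_k\in G_{(k)}$.

Write $p=p_{\ell_k}$. Since $\eta_k$ generates the Alexander module and the Blanchfield form is nonsingular,
\[\Bl_{P_k}(\eta_k,\eta_k)=\frac{a(t)}{p(t)p(t^{-1})}\]
with $a$ coprime to $p$ in $\Q[t^{\pm1}]$. Suppose $\eta_k\in G_{(k+1)}$. Since $k\leq n$, (C4) supplies the classes needed in Lemma~\ref{lem:linking}. That lemma gives $a(\gamma)p(\gamma)^{-1}\in\cS_k$. B\'ezout's identity then gives $p(\gamma)^{-1}\in\cS_k$, contradicting Lemma~\ref{lem:nonunit}. As $\eta_k$ is freely homotopic to $m_{k+1}^{\pm1}$, the claim follows.

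The case $k=n+1$ shows that $\pi_1(M_{J_i})$ has infinite cyclic image in $\Gamma_{n+1}$. So the copies of $\pm M_{J_i}$ contribute $c_i\rho_0(J_i)$ to \eqref{eq:rho} in total.

\emph{The copies of $P_k$.} We have seen that the kernel of $\pi_1(M_{P_k})\to\Gamma_k$ is the commutator subgroup. Its map to $H_1(V;\cS_k)$ factors through a $\Q[t^{\pm1}]$-linear map from the rational Alexander module. Hence the image of $\pi_1(M_{P_k})$ in $\Gamma_{k+1}$ is one of the four metabelian quotients. The primes $\ell_{k+1},\dots,\ell_n$ are large for this quotient, so by $(*)$ the image in $\Gamma_{n+1}$ is the same quotient. Its contribution to \eqref{eq:rho} lies in $\Sigma$.

Equation \eqref{eq:rho} now gives $\sum_ic_i\rho_0(J_i)\in\Sigma$, contrary to the choice of the $J_i$. This proves the first assertion. Knots in $\cF_1$ are algebraically slice \cite{COT1}, so $\rel_R(\cF_1)\subset\ker A_R$, and the second assertion follows.
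\end{proof}

\end{document}
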